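\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}
\theoremstyle{remark}
\newtheorem{clm}{Claim}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathbb A}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\conj}{\overline}
\newcommand{\DM}{X_{\mathrm{DM}}}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{The smallest arithmetic ball quotient\\ via relative class numbers}
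\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Stover's theorem that an arithmetic quotient of the unit ball in $\C^2$ has orbifold Euler characteristic at least $1/288$, with equality for a single Deligne--Mostow orbifold. The sharp bound $|\Aut(S)| \le 288\, e(S)$ for smooth compact arithmetic ball quotients follows. The main step is an inequality between covolumes and relative class numbers that reduces the problem to cyclotomic fields. The proof uses no regulator estimate, no table of discriminant bounds and no table of number fields, and every computation can be done by hand.
\end{abstract}


\section{Introduction}\label{sec:intro}

Hurwitz proved that a compact Riemann surface of genus $g \ge 2$ has at most $84(g-1)$ automorphisms. The reason is that no orientable quotient of the hyperbolic plane is smaller than the $(2,3,7)$-triangle orbifold. Stover \cite{Stover} found the corresponding statements for arithmetic quotients of the unit ball $\B^2 \subset \C^2$. Write $e$ for the orbifold Euler characteristic, and $\DM$ for the Deligne--Mostow orbifold with weights $(\frac{2}{12}, \frac{2}{12}, \frac{2}{12}, \frac{7}{12}, \frac{11}{12})$.

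\begin{thm}[Stover]\label{thm:Aut}
Suppose that $S = \B^2/\Pi$, where $\Pi < \PU(2,1)$ is a torsion-free cocompact arithmetic lattice. Then $|\Aut(S)| \le 288\, e(S)$. Equality holds exactly when the orbifold $S/\Aut(S)$ is $\DM$.
\end{thm}

As for curves, this comes from a statement about volume.

\begin{thm}[Stover]\label{thm:Vol}
Every arithmetic lattice $\Gamma < \PU(2,1)$, cocompact or not, satisfies
\[
e(\B^2/\Gamma) \ge \frac{1}{288}.
\]
Equality holds exactly when $\B^2/\Gamma$ is $\DM$.
\end{thm}

This paper gives a simpler proof of these theorems. An arithmetic lattice determines a CM field $\ell$, say of degree $2n$. Prasad's formula \cite{Prasad} bounds its covolume from below by a quantity that grows with the discriminant $D_\ell$, divided by a class number. The difficulty is to control the class number. Following Prasad and Yeung \cite{PY}, the proof in \cite{Stover} combines the Brauer--Siegel inequality with Slavutskii's regulator bound and chooses a parameter numerically for each $n \le 5$. It then improves the result by applying tables of discriminant bounds to the Hilbert class field, and consults lists of fields of degree up to six. For $n \ge 6$ it quotes \cite[\S 7]{PY}.

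Our starting point is that only the \emph{relative} class number of $\ell$ matters. This is given by a value $L(1)$, with no regulator, and $L(1)$ can be compared with $L(2)$. The Euler product in Prasad's formula absorbs $L(2)$, and the discriminant of the real subfield cancels. What remains is
\begin{equation}\label{eq:Main}
e(\B^2/\Gamma) > \frac{3\, D_\ell^{3/2}}{Q w\, (4\pi^4)^n},
\end{equation}
where $w$ is the number of roots of unity in $\ell$ and $Q \in \{1,2\}$ is its unit index. So a small orbifold requires many roots of unity. If $e \le 1/288$, it requires so many that $\ell$ is cyclotomic.

After deducing Theorem \ref{thm:Aut} from Theorem \ref{thm:Vol} in \S\ref{sec:Aut}, we proceed in three steps.
\begin{enumerate}
\item In \S\ref{sec:CM} we prove a sharp inequality for CM fields. This replaces all of the estimates and enumerations just described.
\item In \S\ref{sec:Lattices} we convert it into the bound $e \ge 1/288$, and show that at most one conjugacy class of lattices attains the bound.
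\item In \S\ref{sec:DM} we recall why $\DM$ attains it.
\end{enumerate}

The analytic tools in Step 1 are classical. Positivity in the Hadamard product goes back at least to Stark \cite{Stark}, and Louboutin \cite{Louboutin} treats upper bounds for $L(1)$ by means of the completed $L$-function. We also use one instance of the method of Odlyzko, Serre and Poitou for bounding discriminants \cite{Odlyzko, Poitou}. Steps 2 and 3 keep the framework of \cite{PY, Stover}. In particular, our index estimate is the argument of Borel and Prasad \cite{BP}, as specialized in \cite[\S 2.3]{PY}. We write it with determinants in place of Galois cohomology, and observe that the ideal classes it produces have trivial norm.


\section{Automorphism groups and Euler characteristics}\label{sec:Aut}

For a lattice $\Gamma < \PU(2,1)$, the number $e(\B^2/\Gamma)$ is a fixed positive multiple of the covolume. In particular, passing to a subgroup of index $d$ multiplies it by $d$.

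\begin{lem}\label{lem:Aut}
Theorem \ref{thm:Vol} implies Theorem \ref{thm:Aut}.
\end{lem}

\begin{proof}
Let $\Gamma$ be the normalizer of $\Pi$ in $\PU(2,1)$. Lifting automorphisms to $\B^2$ identifies the finite group $\Aut(S)$ with $\Gamma/\Pi$. Thus $\Gamma$ is an arithmetic lattice, $S/\Aut(S) = \B^2/\Gamma$, and $e(\B^2/\Gamma) = e(S)/|\Aut(S)|$.
\end{proof}


\section{Relative class numbers of CM fields}\label{sec:CM}

Let $\ell$ be a totally imaginary quadratic extension of a totally real field $k$ of degree $n$. Write $D_k, D_\ell$ for the absolute values of the discriminants, so that $D_\ell \ge D_k^2$. Let $h^- = h_\ell/h_k$ be the relative class number and $L(s) = \zeta_\ell(s)/\zeta_k(s)$ the $L$-function of the quadratic character $\chi$ of $\ell/k$. The quantity that appears in Prasad's formula is
\[
V_\ell = \frac{D_\ell^{5/2}\, \zeta_k(2) L(3)}{(16\pi^5)^n D_k}.
\]

Let $W$ be the group of roots of unity in $\ell$, let $w$ be its order, and set $Q = [\mc O_\ell^\times : W \mc O_k^\times]$. We use two standard facts \cite[Ch.~4]{Washington}. First, $\epsilon \mapsto \epsilon/\conj\epsilon$ maps $\mc O_\ell^\times$ to $W$, and either $Q = 1$, or $Q = 2$ and this map is onto. In the latter case some unit has $\conj\epsilon = -\epsilon$. Taking $u = \epsilon\conj\epsilon$ gives
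\begin{equation}\label{eq:Q}
Q = 2 \ \Longrightarrow\ \ell = k(\sqrt{-u}) \text{ for a totally positive unit } u \text{ of } k.
\end{equation}
Second, dividing the class number formula for $\ell$ by the one for $k$ gives
\begin{equation}\label{eq:CNF}
h^- = \frac{Qw}{(2\pi)^n} \left(\frac{D_\ell}{D_k}\right)^{1/2} L(1).
\end{equation}

\begin{thm}\label{thm:CM}
For every CM field $\ell$ we have $V_\ell/h^- \ge 1/864$, with equality exactly when $\ell = \Q(\zeta_{12})$.
\end{thm}

\begin{proof}
We begin with two estimates that hold for all $\ell$.

\begin{clm}\label{clm:Key}
We have $\displaystyle \frac{V_\ell}{h^-} > \frac{D_\ell^{3/2}}{Qw\,(4\pi^4)^n}$.
\end{clm}

\begin{proof}
By Hecke's theory, the completed $L$-function
\[
\xi(s) = \left(\frac{D_\ell}{\pi^n D_k}\right)^{s/2} \Gamma\left(\frac{s+1}{2}\right)^n L(s)
\]
is entire of order one, satisfies $\xi(s) = \xi(1-s)$, and has all its zeros in the strip $0 \le \re s \le 1$. As a function of $(s - \frac12)^2$ it has order $\frac12$. Hadamard's theorem therefore expresses $\xi$ as a product of constant multiples of the polynomials $(s - \rho)(s - (1-\rho))$, one for each pair of zeros $\rho, 1-\rho$. The absolute value of each factor increases for real $s \ge 1$. Hence $\xi(1) \le \xi(2)$, which says that
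\[
L(1) \le 2^{-n} (D_\ell/D_k)^{1/2} L(2).
\]
By \eqref{eq:CNF} we get $h^- \le Qw\,(4\pi)^{-n} (D_\ell/D_k) L(2)$, and so
\[
\frac{V_\ell}{h^-} \ge \frac{D_\ell^{3/2}}{Qw\,(4\pi^4)^n} \cdot \frac{\zeta_k(2) L(3)}{L(2)}.
\]
For a prime $\mf p$ of $k$ of norm $q$, each of the values $\chi(\mf p) = 0, \pm 1$ gives
\[
(1 - q^{-2})(1 - \chi(\mf p) q^{-3}) < \min\{1,\ 1 - \chi(\mf p) q^{-2}\}.
\]
Multiplying over all $\mf p$, we obtain
\begin{equation}\label{eq:Euler}
\zeta_k(2) L(3) > \max\{1, L(2)\},
\end{equation}
and the claim follows.
\end{proof}

\begin{clm}\label{clm:Disc}
We have $\log D_\ell \ge 2n\left(\gamma + \log 4\pi - \frac34\right) - \frac{16}{3}$, where $\gamma$ is Euler's constant.
\end{clm}

\begin{proof}
We use Weil's explicit formula for a totally imaginary field of degree $2n$; see \cite[\S 2]{Odlyzko} or \cite{Poitou}. Let $F$ be a smooth even real function with $F(0) = 1$, such that $F$ and $F'$ are $O(\exp(-a|x|))$ for some $a > \frac12$. Put $\Phi(s) = \int_{-\infty}^\infty F(x) \exp((s - \frac12)x)\,dx$. Then
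\begin{align*}
\log D_\ell = {}& 2n\left(\gamma + \log 8\pi - \int_0^\infty \frac{1 - F(x)}{2\sinh(x/2)}\,dx\right) - 4\int_0^\infty F(x)\cosh(x/2)\,dx \\
& + \sum_\rho \re \Phi(\rho) + 2\sum_{\mf P}\sum_{m \ge 1} \frac{\log N\mf P}{N\mf P^{m/2}}\, F(m \log N\mf P),
\end{align*}
where $\rho$ runs over the nontrivial zeros of $\zeta_\ell$ and $\mf P$ over the primes of $\ell$.

Take $F(x) = \sech^5(x/2)$. The sum over primes is positive. On the lines $\re s = 0$ and $\re s = 1$, the function $\re\Phi$ is the Fourier transform of $\sech^4(x/2)$. This is positive, because $\sech(x/2)$ has the positive transform $2\pi\sech(\pi t)$ and products transform to convolutions. Since $\re \Phi$ is bounded and harmonic between the two lines, it is nonnegative there. We may therefore discard both sums. Finally, $\int_0^\infty \sech^4(x/2)\,dx = \frac43$, and the substitution $y = \sech(x/2)$ turns the first integral into
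\[
\int_0^1 \frac{1 - y^5}{1 - y^2}\,dy = \int_0^1 \left(y + y^3 + \frac{1}{1+y}\right) dy = \frac34 + \log 2. \qedhere
\]
\end{proof}

\begin{clm}\label{clm:Cyc}
If $V_\ell/h^- \le 1/864$, then $\ell$ is a cyclotomic field of degree $4$, $6$ or $8$.
\end{clm}

\begin{proof}
Claim \ref{clm:Key} gives
\begin{equation}\label{eq:Upper}
D_\ell^{3/2} < \frac{(4\pi^4)^n}{864}\, Qw.
\end{equation}
Inserting Claim \ref{clm:Disc}, we find
\begin{equation}\label{eq:Roots}
Qw > \frac{864}{\exp(8)} \left(\frac{16}{\pi}\exp\left(3\gamma - \frac94\right)\right)^n > 0.289 \cdot 3.03^n.
\end{equation}
Thus $Qw > 2$ if $n = 2$, and $Qw > 8 \cdot 3^{n-3}$ if $n \ge 3$. On the other hand, $\varphi(w)$ divides $2n$, and equals $2n$ exactly when $\ell$ is cyclotomic.

\smallskip
\emph{Degree $n \ge 5$.} Suppose that $w$ has $r$ distinct prime factors. Then $2^{r-1}$ divides $\varphi(w)$, hence $2n$, and $w/\varphi(w) = \prod_{p \mid w} \frac{p}{p-1} \le r + 1$. For $n = 5$ this gives $r \le 2$ and $w \le 30$. For $n \ge 6$ it gives $w \le 2n(3 + \log_2 n) \le 2n^2$. Both contradict $w > 4 \cdot 3^{n-3}$.

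\smallskip
\emph{Degree $n = 4$.} Here $w > 12$, so $\varphi(w) > 4$ and $\ell$ is cyclotomic.

\smallskip
\emph{Degree $n = 3$.} If $\ell$ is not cyclotomic then $w \le 6$, and $Qw > 8$ forces $w = 6$ and $Q = 2$. By \eqref{eq:Q} we have $k(\sqrt{-3}) = k(\sqrt{-u})$, so $3u$ is a square in $k$. This is impossible, since $3u$ has norm $27$.

\smallskip
\emph{Degree $n = 2$.} Now \eqref{eq:Upper} gives $D_k^3 \le D_\ell^{3/2} < 176\, Qw$. Suppose that $\ell$ is not cyclotomic, so that $w \le 6$.

If $w = 2$, then $Q = 2$ and $D_k < 9$, so $k$ is $\Q(\sqrt5)$ or $\Q(\sqrt2)$. Both have a unit of norm $-1$, so their totally positive units are squares. Then \eqref{eq:Q} gives $\sqrt{-1} \in \ell$, contrary to $w = 2$.

If $w$ is $4$ or $6$, then $D_\ell < 13^2$ and $D_k < 13$. So $\ell$ is obtained by adjoining $\sqrt{-1}$ or $\sqrt{-3}$ to $\Q(\sqrt5)$, $\Q(\sqrt2)$ or $\Q(\sqrt3)$. The noncyclotomic fields of this form are $\Q(\sqrt5, \sqrt{-3})$, $\Q(\sqrt5, \sqrt{-1})$ and $\Q(\sqrt2, \sqrt{-3})$. Their discriminants $15^2$, $20^2$ and $24^2$ are too large.

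\smallskip
\emph{Degree $n = 1$.} Here $Q = 1$ and $w \le 6$, so \eqref{eq:Upper} gives $D_\ell^{3/2} < 3$. But $D_\ell \ge 3$.
\end{proof}

It remains to consider the nine fields $\Q(\zeta_m)$ with $\varphi(m) \in \{4, 6, 8\}$. It is classical that they have class number one \cite[Thm.~11.1]{Washington}, so $h^- = 1$. The usual formula \cite[Prop.~2.7]{Washington} gives their discriminants:
\[
\begin{array}{|c|ccc|cc|cccc|}
\hline
m & 5 & 8 & 12 & 7 & 9 & 15 & 16 & 20 & 24 \\
\hline
\rule{0pt}{2.5ex} D_\ell & 5^3 & 2^8 & 12^2 & 7^5 & 3^9 & 3^4 5^6 & 2^{24} & 2^8 5^6 & 2^{16} 3^4 \\
\hline
\end{array}
\]
By \eqref{eq:Euler} and the inequality $16\pi^5 < 70^2$,
\[
V_\ell > \frac{D_\ell^{5/2}}{70^{2n} D_k} \ge \left(\frac{D_\ell}{70^n}\right)^2.
\]
For $m \ne 5, 12$ we have $D_\ell > 70^n/21$, so $V_\ell > 1/441$. For $m = 5$ we get $V_\ell > 5^{13/2}/70^4 > 1/700$. For $m = 12$ we have $D_k = 12$ and, writing $\chi_d$ for the Dirichlet character of discriminant $d$,
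\begin{align*}
V_\ell &= \frac{12^4}{(16\pi^5)^2}\, \zeta(2)\, L(2, \chi_{12})\, L(3, \chi_{-4})\, L(3, \chi_{-3}) \\
&= \frac{81}{\pi^{10}} \cdot \frac{\pi^2}{6} \cdot \frac{\pi^2}{6\sqrt3} \cdot \frac{\pi^3}{32} \cdot \frac{4\pi^3}{81\sqrt3} = \frac{1}{864}.
\end{align*}
This proves Theorem \ref{thm:CM}.
\end{proof}


\section{Arithmetic lattices of smallest covolume}\label{sec:Lattices}

We now pass from fields to lattices.

\begin{thm}\label{thm:Min}
Every arithmetic lattice $\Gamma < \PU(2,1)$ has $e(\B^2/\Gamma) \ge 1/288$. Any two arithmetic lattices for which equality holds are conjugate in $\PU(2,1)$.
\end{thm}

\begin{proof}
We recall three general facts about an arithmetic lattice $\Gamma$.

\smallskip
\emph{The algebraic group} \cite[\S 1.2]{PY}. There are a CM extension $\ell/k$ and a central simple $\ell$-algebra $A$ of degree $3$, with an involution $\sigma$ inducing complex conjugation on $\ell$, having the following property. Let $U$ be the $k$-group defined by $g\sigma(g) = 1$, let $G \subset U$ be the kernel of the reduced norm $\Nrd$, and let $\conj G$ be the adjoint group. Then $G$ is $\SU(2,1)$ at one real place $v_0$ of $k$ and is compact at the others. Under an isomorphism $\conj G(k_{v_0}) \cong \PU(2,1)$, the lattice $\Gamma$ is commensurable with the image of an arithmetic subgroup of $G(k)$.

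\smallskip
\emph{Parahoric subgroups} \cite[\S 1]{BP}. The group $\Gamma$ lies in $\conj G(k)$. For each finite place $v$ of $k$ it normalizes a parahoric subgroup $P_v \subset G(k_v)$, and these can be chosen so that $P = \prod P_v$ is open and compact in the finite adelic group $G(\A_f)$. Almost all $P_v$ are then hyperspecial. Let $\Gamma_P \supset \Gamma$ be the normalizer of $P$ in $\conj G(k)$, and let $\Lambda_P$ be the image of $G(k) \cap P$ in $\conj G(k)$. Each $P_v$ is its own normalizer in $G(k_v)$. In particular $P$ contains the center of $G(k)$, which has order $c = \gcd(3, w)$.

\smallskip
\emph{Prasad's formula} \cite[Thm.~3.7]{Prasad}. With the Euler--Poincar\'e normalization of \cite[\S 4]{BP}, the group $G(k) \cap P$ has Euler characteristic $3 V_\ell \prod_v \lambda_v$. Hence
\begin{equation}\label{eq:Prasad}
e(\B^2/\Lambda_P) = 3c\, V_\ell \prod_v \lambda_v.
\end{equation}
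The local factors are written out in \cite[\S\S 2.4--2.5]{PY}. If $P_v$ is hyperspecial then $\lambda_v = 1$. Otherwise, with $q$ the order of the residue field at $v$,
\[
\lambda_v \in
\begin{cases}
\{1,\ q + 1\} & v \text{ ramified in } \ell, \\
\{q^2 - q + 1,\ q^3 + 1\} & v \text{ inert in } \ell, \\
\{q^2 + q + 1,\ (q+1)(q^2 + q + 1),\ (q-1)^2(q+1)\} & v \text{ split in } \ell.
\end{cases}
\]
Let $T$ be the finite set of split places at which $P_v$ is not hyperspecial. For $v \in T$ we have $\lambda_v \ge 3$, and equality requires $q = 2$.

\begin{clm}\label{clm:Index}
We have $[\Gamma_P : \Lambda_P] \le 3^{\#T} c\, h^-$.
\end{clm}

\begin{proof}
For every field $E \supset k$, the map $U(E) \to \conj G(E)$ is onto. Indeed, by the Skolem--Noether theorem, an element of $\conj G(E)$ is conjugation by some $g \in (A \otimes_k E)^\times$ with $g\sigma(g) = a \in E^\times$. Then $\Nrd(g)\conj{\Nrd(g)} = a^3$, so $ag/\Nrd(g)$ lies in $U(E)$.

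Thus $\conj G(k) = U(k)/\ell^1$, where $\ell^1 = \{x \in \ell : x\conj x = 1\}$. The reduced norm induces a homomorphism
\[
\nu : \conj G(k) \to \ell^1/(\ell^1)^3
\]
whose kernel is the image of $G(k)$. As the $P_v$ are their own normalizers, this kernel meets $\Gamma_P$ in $\Lambda_P$. So we must bound the order of $\nu(\Gamma_P)$.

Let $g \in U(k)$ represent an element of $\Gamma_P$, put $x = \Nrd(g)$, and let $\mf P$ be a prime of $\ell$ over $v$. Since $x \conj x = 1$, we have $\ord_{\conj{\mf P}}(x) = -\ord_{\mf P}(x)$. In particular $\ord_{\mf P}(x) = 0$ unless $v$ splits. If $v$ splits and $v \notin T$, completion at $\mf P$ identifies $U(k_v)$ with $\GL_3(k_v)$ and, in a suitable basis, $P_v$ with $\SL_3(\mc O_v)$. The normalizer of $P_v$ is $k_v^\times \GL_3(\mc O_v)$, so $3$ divides $\ord_{\mf P}(x)$.

Consequently, the classes of those $x$ whose ideal is a cube, say $(x) = \mf a^3$, form a subgroup $Y$ of index at most $3^{\#T}$ in $\nu(\Gamma_P)$. For such $x$ we have $\mf a \conj{\mf a} = (1)$. Hence $x \mapsto [\mf a]$ is a homomorphism from $Y$ to the kernel of the norm map $\Cl(\ell) \to \Cl(k)$. The norm map is onto because $\ell/k$ ramifies at infinity \cite[Thm.~10.1]{Washington}, so its kernel has order $h^-$.

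Finally, suppose that $\mf a = (y)$ is principal. Then $x = \epsilon y^3$ for a unit $\epsilon$, and
\[
x = x^3 \cdot \frac{\conj x}{x} = \frac{\conj\epsilon}{\epsilon} \left(\frac{x\conj y}{y}\right)^3 \in W \cdot (\ell^1)^3.
\]
So the kernel of $Y \to \Cl(\ell)$ has order at most $[W : W^3] = c$.
\end{proof}

Combining \eqref{eq:Prasad}, Claim \ref{clm:Index} and Theorem \ref{thm:CM} gives
\begin{equation}\label{eq:Chain}
e(\B^2/\Gamma) \ \ge\ [\Gamma_P : \Gamma]\, \frac{3V_\ell}{h^-} \prod_{v \in T} \frac{\lambda_v}{3} \prod_{v \notin T} \lambda_v \ \ge\ \frac{3V_\ell}{h^-} \ \ge\ \frac{1}{288}.
\end{equation}
This is the required bound. With Claim \ref{clm:Key}, it also proves \eqref{eq:Main}.

From now on suppose that $e(\B^2/\Gamma) = 1/288$. Then $\Gamma = \Gamma_P$, every factor in the two products equals $1$, and $\ell = \Q(\zeta_{12})$. Write $k = \Q(\alpha)$, where $\alpha^2 = 3$ and $\alpha$ is positive at $v_0$. No finite place of $k$ ramifies in $\ell$, since $D_\ell = D_k^2$. As noted in \cite{Stover}, the only place with $q = 2$ is inert: indeed $2$ has residue degree two in $\ell$. The list of local factors now shows that every $P_v$ is hyperspecial.

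We compare $P$ with the family defined by the hermitian matrix
\[
H_0 = \begin{pmatrix} -1-\alpha & 1 & 0 \\ 1 & 1-\alpha & 0 \\ 0 & 0 & 1 \end{pmatrix},
\]
which up to sign is the one used by Cartwright and Steger; see \cite[\S 1.1]{CKY}. It has determinant $1$, signature $(1,2)$ at $v_0$, and signature $(3,0)$ at the other real place.

\begin{clm}
We may take $A = M_3(\ell)$ and $U = U(H_0)$.
\end{clm}

\begin{proof}
A group with a hyperspecial subgroup is quasi-split. Hence $A$ splits at every place of $\ell$, so $A = M_3(\ell)$ and $U = U(H)$ for a hermitian matrix $H$. Replacing $H$ by $\det(H) H$ does not change $U$, and makes the determinant a square in $k$. The determinant is then a norm from $\ell$ and is totally positive, which forces $H$ to have the same signatures as $H_0$. By Landherr's theorem \cite[Ch.~10]{Scharlau}, hermitian forms over $\ell$ are classified by rank, signatures and determinant modulo norms. So $H$ is isometric to $H_0$.
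\end{proof}

Let $K = \prod K_v \subset U(\A_f)$ be the stabilizer of $\mc O_\ell^3$, and put $P^0 = K \cap G(\A_f)$. Each factor $P^0_v$ is hyperspecial, because $H_0$ is unimodular and $v$ is unramified in $\ell$.

\begin{clm}
The groups $P$ and $P^0$ are conjugate under $U(k)$.
\end{clm}

\begin{proof}
Hyperspecial subgroups of $G(k_v)$ are conjugate under $\conj G(k_v)$ \cite[\S 2.5]{Tits}, hence under $U(k_v)$. Also $P_v = P_v^0$ for almost all $v$, as both products are open and compact. So $P = gP^0g^{-1}$ for some $g \in U(\A_f)$.

The idele $\det g$ has relative norm one, so its ideal has the form $\mf b/\conj{\mf b}$. Since $h_\ell = 1$, we can write $\mf b = (y)$. Then $\det g = tu$, where $t = y/\conj y \in \ell^1$ and $u$ is a unit idele of relative norm one. Setting $d(z) = \diag(1,1,z)$, we have
\[
d(t) \in U(k), \qquad d(u) \in K, \qquad d(t)^{-1} g\, d(u)^{-1} \in G(\A_f).
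\]
As $G$ is simply connected and $G(k_{v_0})$ is noncompact, strong approximation \cite[Thm.~7.12]{PR} gives $G(\A_f) = G(k)P^0$. Therefore $g \in U(k)K$. Since $K$ normalizes $P^0$, the claim follows.
\end{proof}

Thus $\Gamma = \Gamma_P$ is conjugate in $\conj G(k)$ to the fixed group $\Gamma_{P^0}$. The only remaining choice is the isomorphism $\conj G(k_{v_0}) \cong \PU(2,1)$. Since $H_0$ is real, this is unique up to inner automorphisms and complex conjugation of matrix entries. Complex conjugation preserves $H_0$ and $\mc O_\ell^3$, hence $\Gamma_{P^0}$. So the conjugacy class of $\Gamma$ in $\PU(2,1)$ is determined.
\end{proof}


\section{The Deligne--Mostow orbifold}\label{sec:DM}

It remains to exhibit one arithmetic lattice with $e = 1/288$. The facts we need about $\DM$ are well known, and we indicate how to check them.

The weights $(\mu_j) = \frac{1}{12}(2,2,2,7,11)$ sum to $2$. When $\mu_i + \mu_j < 1$ with $i \ne j$, the number $(1 - \mu_i - \mu_j)^{-1}$ is $4$ if the two weights differ and $3/2$ if they agree. So Mostow's half-integrality condition holds, and the monodromy group of \cite{DM} is a lattice in $\PU(2,1)$ by \cite{Mostow}. Its quotient is $\DM$. This lattice preserves a hermitian form over $\Z[\zeta_{12}]$. The form is definite at the other archimedean place, because the fractional parts of the numbers $7\mu_j$ sum to $(2+2+2+1+5)/12 = 1$. Hence the lattice is arithmetic \cite[\S 12]{DM}.

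The value $e(\DM) = 1/288$ follows from Sauter's volume computations \cite{Sauter}. It can also be read off from the orbifold structure, described for instance in \cite[\S 1.3]{CKY}. The underlying space is the weighted projective plane $\mathbb P(1,2,3)$, which has Euler characteristic $3$. There are five special points, with local groups of orders $288$, $24$, $12$, $8$ and $3$. There are two branch curves, of orders $3$ and $4$, each homeomorphic to a sphere and containing three of the special points. The complement of these curves and points has Euler characteristic $3 - 5 + 1 + 1 = 0$, so
\[
e(\DM) = -\frac13 - \frac14 + \frac{1}{288} + \frac{1}{24} + \frac{1}{12} + \frac18 + \frac13 = \frac{1}{288}.
\]

By Theorem \ref{thm:Min}, $\DM$ is the only arithmetic ball quotient with this Euler characteristic, and none has a smaller one. This proves Theorem \ref{thm:Vol}, and Lemma \ref{lem:Aut} gives Theorem \ref{thm:Aut}. \qed

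\begin{rems}\
\begin{enumerate}
\item Inequality \eqref{eq:Main} and Claim \ref{clm:Disc} do not depend on the threshold $1/288$. Together they give $e(\B^2/\Gamma) > 3.03^n/(2000\,w)$ for every arithmetic lattice $\Gamma$.
\item Stover conjectures that Theorems \ref{thm:Aut} and \ref{thm:Vol} also hold for nonarithmetic lattices \cite{Stover}. Our argument rests on Prasad's formula and says nothing about that case.
\end{enumerate}
\end{rems}


\end{document}
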